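\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\setlength\parskip{0.5em plus 0.1em minus 0.2em}

\title{Exotic diffeomorphisms for $b_+=2$ without a gluing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia and Tomlin showed that a free abelian group of infinite rank is a quotient of the Torelli group of $2\CP^2\# n\overline{\CP^2}$ whenever $n\ge 10$, and that for $n=10$ the whole mapping class group fails to be finitely generated. Their argument rests on a connected sum formula for families Seiberg--Witten invariants. We give a short proof of both theorems which uses no gluing or blowup formula. The diffeomorphisms involved are products of two reflections. A reflection has two opposite chambers, whose invariants have different parity by wall-crossing, and in one of these chambers the equations have no solutions.
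\end{abstract}

\maketitle

\section{Introduction}

For a closed, oriented, simply-connected smooth $4$-manifold $X$, write $M(X)$ for the {\em mapping class group}, formed by the orientation preserving diffeomorphisms up to smooth isotopy. The classes which become trivial under continuous isotopy make up the {\em Torelli group} $T(X)$. By \cite{per,qui,gghkp}, these are exactly the classes acting trivially on $H^2(X;\Z)$. Put $\sgn_+(f)=1$ if $f$ preserves the orientation of maximal positive definite subspaces of $H^2(X;\R)$, put $\sgn_+(f)=-1$ otherwise, and let $M_+(X)$ be the kernel of $\sgn_+$.

Ruberman \cite{rub1,rub2} discovered that $T(X)$ can be non-trivial, and even infinitely generated. Baraglia--Konno \cite{bk1} found further examples, and Baraglia \cite{bar} and Konno \cite{kon} showed that $M(X)$ itself can be infinitely generated. These results require $b_+>2$. Exotic diffeomorphisms of
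\[
X_n=2\CP^2\# n\overline{\CP^2}
\]
were found by Konno--Mallick--Taniguchi \cite{kmt} for $n\ge 11$ and by Qiu \cite{qiu} for $n=10$. Baraglia and Tomlin then obtained the following two theorems, in which $\Z^\infty$ is the direct sum of a countably infinite number of copies of $\Z$.

\begin{theorem}[\cite{bt}]\label{thm:1}
If $n\ge 10$, then $T(X_n)$ surjects onto $\Z^\infty$.
\end{theorem}

\begin{theorem}[\cite{bt}]\label{thm:2}
The subgroup $M_+(X_{10})$ has index $2$ in $M(X_{10})$ and surjects onto $\Z^\infty$. Consequently $M(X_{10})$ is not finitely generated.
\end{theorem}

The purpose of this paper is to prove these theorems more simply. In \cite{bt} the invariants are computed from Tomlin's connected sum formula \cite{tom2}. That formula depends on a connected sum theorem for families Bauer--Furuta invariants \cite{tom1} and on the comparison between these and the Seiberg--Witten invariants \cite{bk2}. Qiu uses the gluing construction of \cite{bk1}, and the subsequent work \cite{bar26} on odd $b_+$ also proceeds through gluing formulas. We never glue solutions. Apart from the basic theory of the Seiberg--Witten equations, the only gauge-theoretic result we quote is the simplest case of the families wall-crossing formula of Li--Liu \cite{ll}.

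\subsection{Outline of the proofs}
Fix a spin$^c$-structure $c$. A non-zero class $a$ with $a^2\ge0$ singles out a half-space of perturbations for each metric. This gives an invariant $SW_{c,a}$ of diffeomorphisms fixing $c$ and $a$, which does the work of both the constant chamber and the zero chamber of \cite{bt}.

Write $X_n=Y\#N$, where $Y$ is a Dolgachev surface, and let $f$ be a diffeomorphism supported in $N$ with $\sgn_+(f)=-1$. Take $a$ to be the canonical class $K$ of $Y$, and take $c$ restricting to $K$. There are three steps.
\begin{itemize}
\item[(1)] Wall-crossing shows that $SW_{c,a}(f)+SW_{c,-a}(f)$ is odd.
\item[(2)] For a suitable perturbation on the side of $-a$, a solution on $Y$ would give a non-zero holomorphic $2$-form. There is no such form.
\item[(3)] If there are no solutions on $Y$, then by compactness there are none on $Y\# N$ once $N$ is made small. Hence $SW_{c,-a}(f)$ is even and $SW_{c,a}(f)$ is odd.
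\end{itemize}
Step (3) needs no information about the equations on $N$, so it treats all $n\ge10$ together. Varying $Y$ produces a matrix of invariants which is unitriangular mod $2$, and Theorem \ref{thm:1} follows.

Several ingredients are borrowed. The counts along paths and the construction of diffeomorphisms from stabilised exotic pairs are due to Ruberman \cite{rub1,rub2,rub3}. The reflection of $S^2\times S^2$ is the one used in \cite{bk1,qiu,bt}, and the choice of Dolgachev surfaces is that of \cite{bt}. Combining wall-crossing with vanishing in one chamber is classical for a single manifold with $b_+=1$ \cite{km,ot}, and \cite{bt} applies it to $Y$. Step (3) is a version of the familiar compactness argument for connected sums (compare \cite{dk}). Section \ref{sec:mcg} follows the summation method of \cite{bar,bt}. What we add is the observation that one can cross the wall on the mapping torus of $f$ rather than on $Y$, after which there is nothing to glue.

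\section{$1$-parameter Seiberg--Witten invariants and half-spaces}

\subsection{The equations}
Our closed $4$-manifolds are simply-connected, so we identify a spin$^c$-structure with its first Chern class $c$, a characteristic element of the intersection lattice. A {\em parameter} is a pair $h=(g,\eta)$ consisting of a metric and a real self-dual $2$-form. The equations are
\[
D_A\phi=0,\qquad F_A^++i\eta=\sigma(\phi),
\]
where $A$ is a connection on the determinant line, so that $iF_A$ represents $2\pi c$, and $\sigma$ is the usual quadratic map. We refer to \cite{mor} for the basic theory. Identify real cohomology classes with $g$-harmonic forms, write $a^\pm$ for the self-dual and anti-self-dual parts of a class $a$, and write $[\eta]$ for the harmonic part of $\eta$. Reducible solutions exist precisely when
\[
w_c(h)=2\pi c^+-[\eta]\in H^+_g
\]
is zero.

Let $s_g$ be the scalar curvature, let $\Delta=d^*d$, and let $\|\cdot\|$ be the $L^2$-norm. For a solution put $u=|\phi|^2$. The Weitzenb\"ock formula gives $\Delta u+\frac12u^2\le C(|s_g|+|\eta|)u$, and so
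\begin{equation}\label{eq:pt}
\Delta u+\tfrac14u^2\le C(s_g^2+|\eta|^2).
\end{equation}
Integrating, and using $\|F_A\|^2=2\|F_A^+\|^2-4\pi^2c^2$, we get
\begin{equation}\label{eq:L2}
\|u\|^2+\|F_A\|^2\le C\big(\|s_g\|^2+\|\eta\|^2+|c^2|\big).
\end{equation}
The constants in these inequalities are universal.

\subsection{Half-space chambers}
Let $X=X_n$, fix an orientation of $H^+$, and let $c$ be characteristic with $c^2=10-n$. The Dirac operator has complex index $1$ and the moduli space has expected dimension $-1$. Thus a generic parameter is {\em regular}, by which we mean that it admits no solutions.

Let $a\in H^2(X;\R)$ be non-zero with $a^2\ge0$. Then $a^+\ne0$ for every metric. Therefore
\[
\Pi_{c,a}=\{h\mid w_c(h)\cdot a>0\}
\]
is a bundle of open half-spaces over the convex set of metrics. It is contractible, and none of its parameters admits a reducible. For regular $h,h'\in\Pi_{c,a}$, let $\nu_{c,a}(h,h')\in\Z$ be the signed number of solutions, up to gauge, over a generic path from $h$ to $h'$ in $\Pi_{c,a}$. Any two such paths are homotopic in $\Pi_{c,a}$, so the usual cobordism shows that this number is independent of the path. Concatenation and naturality give
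\begin{equation}\label{eq:nu}
\begin{split}
\nu_{c,a}(h,h'')&=\nu_{c,a}(h,h')+\nu_{c,a}(h',h''),\\
\nu_{fc,fa}(fh,fh')&=\sgn_+(f)\,\nu_{c,a}(h,h'),
\end{split}
\end{equation}
where $f$ is an orientation preserving diffeomorphism acting by pushforward. When $f$ fixes $c$ and $a$, define
\[
SW_{c,a}(f)=\nu_{c,a}(h,fh).
\]
By \eqref{eq:nu}, this is independent of $h$ and additive in $f$ modulo $2$. The same holds over $\Z$ if we restrict to $\sgn_+(f)=1$. It is unchanged by an isotopy $f_t$, since there are no solutions over the path $f_th$. So $SW_{c,a}$ is a $\Z_2$-valued homomorphism on the stabiliser of $(c,a)$ in $M(X)$, and on the Torelli group it lifts to a homomorphism
\[
SW_{c,a}:T(X)\to\Z .
\]
A path in $\Pi_{c,a}$ also lies in $\Pi_{c,a'}$ for $a'$ near $a$. Hence $SW_{c,a}(f)$ {\em stays constant as $a$ moves continuously through non-zero $f$-invariant classes with $a^2\ge0$.}

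\subsection{Wall-crossing and vanishing}
We use the following case of the wall-crossing formula (\cite{ll}; see also \cite[\S5]{bk2}). Suppose $f$ fixes $c$, and take a generic homotopy of fibrewise parameters on its mapping torus. Then $w_c$ is a section of the plane bundle $H^+$ over $S^1\times[-1,1]$, with transverse zeros, all in the interior. The formula says that the number of solutions over the two boundary circles is congruent mod $2$ to the number of zeros of $w_c$. The reason is that each zero carries one reducible, near which the parametrised moduli space is $\ker(D_A)/S^1=\C/S^1=[0,\infty)$. So the reducibles and the solutions over the boundary are together the endpoints of a compact $1$-manifold.

\begin{lemma}\label{lem:wall}
If $f$ fixes $c$ and $a$, and $\sgn_+(f)=-1$, then $SW_{c,a}(f)+SW_{c,-a}(f)$ is odd.
\end{lemma}
\begin{proof}
Choose a fibrewise metric on the mapping torus. The plane bundle $H^+\to S^1$ is non-orientable and $a^+$ is a nowhere vanishing section. The orthogonal complement of $a^+$ is therefore a M\"obius bundle, and a transverse section $\mu$ of it has an odd number of zeros. For $\tau\in[-1,1]$ take $\eta=2\pi c^+-\tau a^+-\mu$, so that $w_c=\tau a^++\mu$. The parameters with $\tau=\pm1$ lie in $\Pi_{c,\pm a}$. The zeros of $w_c$ are transverse and occur where $\tau=0$ and $\mu=0$. Now make the homotopy generic by a small perturbation and apply the formula.
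\end{proof}

\begin{lemma}\label{lem:van}
Suppose $X=Y\#N$, and let $f=\mathrm{id}_Y\#\rho$ be a diffeomorphism fixing $c$. Let $x\in H^2(Y;\Z)$ be the $Y$-component of $c$. Suppose that $(g,\eta)$ is a parameter on $Y$ admitting no solutions for $x$, and that $\omega$ is a self-dual harmonic form on $Y$ with $w_x(g,\eta)\cdot\omega>0$. Then $SW_{c,a}(f)$ is even, where $a\in H^2(Y;\R)\subset H^2(X;\R)$ is the class of $\omega$.
\end{lemma}
\begin{proof}
We find a path in $\Pi_{c,a}$, from some $h$ to $fh$, over which there are no solutions.

\noindent{\bf The path.} Take normal coordinates at a point $p\in Y$ and let $B_r$ be the ball of radius $r$. Let $\beta_\eps$ be a rescaled cutoff function which is $0$ near $\overline{B}_{2\eps}$ and $1$ outside $B_{3\eps}$, so $|\nabla^k\beta_\eps|=O(\eps^{-k})$. Let $Z$ be $N$ with an open ball removed. Identify a collar of $\partial Z$ on which $f$ is the identity with $\{v\in\R^4\mid 1\le|v|\le2\}$, the boundary being $|v|=2$. For each small $\eps$ we can realise $(X,f)$ by attaching $Z$ to $Y\setminus B_\eps$ through the map $v\mapsto\eps v$.

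On the collar, $\eps^{-2}g$ converges smoothly to the Euclidean metric. Patch it to a fixed metric on $Z$ by a fixed partition of unity. This gives metrics $k_\eps$ on $Z$ which equal $\eps^{-2}g$ near $\partial Z$ and converge smoothly to a metric as $\eps\to0$. Let $g_\eps$ equal $\eps^2k_\eps$ on $Z$ and $g$ on $Y\setminus B_{2\eps}$, and set
\[
h_{\eps,t}=\big((1-t)g_\eps+t\,f_*g_\eps,\ \beta_\eps\eta\big),\qquad 0\le t\le1.
\]
Then $h_{\eps,1}=fh_{\eps,0}$. All estimates below are uniform in $t$. On $Z$ the scalar curvature is $O(\eps^{-2})$ and the volume is $O(\eps^4)$, so the right side of \eqref{eq:L2} stays bounded as $\eps\to0$.

\noindent{\bf For small $\eps$ the path lies in $\Pi_{c,a}$.} Near $p$ write $\omega=d\gamma$, with $\gamma$ vanishing at $p$. The form $\alpha=\omega-d((1-\beta_\eps)\gamma)$ is uniformly bounded, is zero on $B_{2\eps}$, and equals $\omega$ outside $B_{3\eps}$. Extended by zero over $Z$, it represents $a$ and satisfies $\|\alpha^-\|=O(\eps^2)$. Take the Hodge decomposition $\alpha=a^++a^-+d\xi$ on $X$. Since $\|d\xi\|^2=2\|d^-\xi\|^2$,
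\[
\|\alpha-a^+\|^2=\|a^-\|^2+2\|d^-\xi\|^2\le2\|\alpha^-\|^2\longrightarrow0.
\]
Represent $c$ by the sum $\kappa$ of a fixed closed form on $Y$ vanishing near $p$ and a fixed closed form supported in the interior of $Z$. The $L^2$-norm of a $2$-form is scale invariant, so $\|\kappa\|$ is bounded. Hence
\[
w_c(h_{\eps,t})\cdot a=\int_X(2\pi\kappa-\beta_\eps\eta)\wedge a^+=\int_X(2\pi\kappa-\beta_\eps\eta)\wedge\alpha+o(1).
\]
This tends to $2\pi x\cdot\omega-\int_Y\eta\wedge\omega=w_x(g,\eta)\cdot\omega$, which is positive.

\noindent{\bf For small $\eps$ there are no solutions.} Suppose $(A_j,\phi_j)$ solves the equations for $h_{\eps_j,t_j}$, where $\eps_j\to0$. By \eqref{eq:L2}, $u_j=|\phi_j|^2$ and $F_{A_j}$ are bounded in $L^2$. By \eqref{eq:pt}, $\Delta u_j\le C$ on $Y\setminus B_{2\eps_j}$. The mean value inequality then bounds $u_j$ uniformly on compact subsets of $Y\setminus\{p\}$. The usual compactness argument applies there: in local Coulomb gauges $A_j$ is bounded in $L^2_1$, the Dirac equation bounds $\phi_j$ in $L^4_1$, the curvature equation bounds $A_j$ in $L^4_2$, and so on. After gauge transformations, a subsequence converges smoothly on compact sets to a solution $(A,\phi)$ on $Y\setminus\{p\}$ for $x$ and $(g,\eta)$. Both $u=|\phi|^2$ and $F_A$ are in $L^2$.

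It remains to remove the singularity. The derivatives of $1-\beta_\eps$ of order at most two are bounded in $L^2$ and have shrinking support, so they tend weakly to zero in $L^2$. Multiplying test functions and test forms by $\beta_\eps$, we deduce that $\Delta u\le C$ and $dF_A=0$ hold on all of $Y$ in the sense of distributions. The first statement implies that $u$ is bounded, because the Green function of $\Delta$ is integrable and bounded below.

Fix a smooth connection $A_0$ on the determinant line over $Y$. The closed $L^2$ form $F_A-F_{A_0}$ is exact away from $p$, and $H^2(Y;\R)\cong H^2(Y\setminus\{p\};\R)$. So $F_A-F_{A_0}=db$, where $b\in L^2_1(Y)$, $d^*b=0$, and $b$ is smooth away from $p$. As $Y\setminus\{p\}$ is simply-connected, a gauge transformation makes $A=A_0+b$. The equations
\[
d^*b=0,\qquad d^+b=\sigma(\phi)-i\eta-F_{A_0}^+,\qquad D_{A_0}\phi=-\tfrac12b\cdot\phi
\]
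now hold weakly on $Y$, the last by the same cutoff argument. Since $\phi$ is bounded, elliptic regularity puts $b$, and then $\phi$, in $L^k_1$ for all finite $k$. Bootstrapping shows that both are smooth. This is a solution on $Y$, contrary to the hypothesis.
\end{proof}

\section{The equations on K\"ahler surfaces}

Let $(Y,g)$ be a compact simply-connected K\"ahler surface with K\"ahler form $\omega$ and canonical class $K$. Call a class {\em effective} if it is the first Chern class of a holomorphic line bundle with a non-zero holomorphic section. We need only the easy direction of Witten's description of the solutions on $Y$ \cite{wit}.

\begin{lemma}\label{lem:kah}
Let $x$ be characteristic, and choose $\eta\in\R\omega$ with $\pm w_x(g,\eta)\cdot\omega>0$. If the equations for $x$ and $(g,\eta)$ have a solution, then $(K\mp x)/2$ is effective.
\end{lemma}
\begin{proof}
Let $L$ be the line bundle with $c_1(L)=(K+x)/2$. A spinor is a pair $(\phi_0,\phi_2)\in\Omega^0(L)\oplus\Omega^{0,2}(L)$. Up to positive constants, the equations read \cite[Chapter 7]{mor}
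\[
\bar\partial\phi_0+\bar\partial^*\phi_2=0,\qquad F_A^{0,2}=\bar\phi_0\phi_2,\qquad (iF_A-\eta)\wedge\omega=(|\phi_2|^2-|\phi_0|^2)\,\omega^2.
\]
Apply $\bar\partial$ to the first, pair with $\phi_2$ and use the second. This gives $\bar\phi_0\phi_2=0$ and $\bar\partial^*\phi_2=0$. Thus $L$ is holomorphic, and $\phi_0$ and $\bar\phi_2$ are holomorphic sections of $L$ and $K\otimes L^{-1}$. The left side of the third equation integrates to $w_x(g,\eta)\cdot\omega$. So $\phi_2\not\equiv0$ if this number is positive, and $\phi_0\not\equiv0$ if it is negative.
\end{proof}

\section{Exotic diffeomorphisms}

Fix $n\ge10$ and write
\[
X=X_n=(\CP^2\#9\overline{\CP^2})\#N,\qquad N=(S^2\times S^2)\#(n-10)\overline{\CP^2}.
\]
Correspondingly $H^2(X;\Z)=\Lambda\oplus H^2(N;\Z)$, where $\Lambda=\langle1\rangle\oplus9\langle-1\rangle$. Let $e\in H^2(N;\Z)$ be the sum of the $n-10$ exceptional classes. If $x$ is a characteristic element of $\Lambda$ with $x^2=0$, then $x\neq0$, and $x+e$ is characteristic for $X$ with square $10-n$. So $SW_{x+e,x}$ is defined.

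For odd $m\ge1$, let $Y_m$ be the Dolgachev surface $E(1)_{2,m+2}$. We use the same classical facts as \cite{bt}.
\begin{itemize}
\item[(a)] $Y_m$ is a simply-connected K\"ahler elliptic surface with $p_g=0$ and intersection lattice isometric to $\Lambda$. Its canonical class $K$ has divisibility $m$ (it is $m$ times a primitive class) and is a positive rational multiple of the fibre class \cite{fm}, \cite[Chapter 3]{gs}. In particular $K^2=0$, $K\cdot\omega>0$, and $K\cdot D\ge0$ for effective $D$.
\item[(b)] $Y_m\#(S^2\times S^2)$ is diffeomorphic to $X_{10}$ \cite{man,moi,wall}.
\item[(c)] Every isometry of $H^2(X;\Z)$ is induced by a diffeomorphism \cite[Theorem 2]{wall}.
\end{itemize}
By these facts there is a diffeomorphism $\psi_m:Y_m\#N\to X$ which carries $H^2(Y_m;\Z)$ to $\Lambda$ and induces the identity on $H^2(N;\Z)$. Let $K_m\in\Lambda$ be the image of the canonical class.

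Let $R_\theta$ be the rotation of $\C^2=\R^2\oplus i\R^2$ which fixes $\R^2$ and turns $i\R^2$ through the angle $\theta$. Choose a smooth function $\theta$ equal to $0$ on $[0,1]$ and to $\pi$ on $[2,\infty)$. The map $\rho(v)=R_{\theta(|v|)}v$ is complex conjugation for $|v|\ge2$. It therefore extends to a diffeomorphism of $\CP^1\times\CP^1=S^2\times S^2$, which acts as $-1$ on $H^2$. Form all connected sums inside the unit ball, so that $\rho$ extends by the identity over the other summands, and put
\[
f_m=\psi_m\circ(\mathrm{id}_{Y_m}\#\rho)\circ\psi_m^{-1},\qquad t_m=f_mf_1.
\]
Every $f_m$ induces the same involution $r$ of $H^2(X;\Z)$, namely $-1$ on $H^2(S^2\times S^2;\Z)$ and $+1$ on its orthogonal complement. Thus $\sgn_+(f_m)=-1$ and $t_m\in T(X)$.

\begin{proposition}\label{prop:main}
Let $x$ be a characteristic element of $\Lambda$ with $x^2=0$ and divisibility at least $m$. Then $SW_{x+e,x}(f_m)$ is odd if and only if $x=\pm K_m$.
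\end{proposition}
\begin{proof}
Identify $X$ with $Y_m\#N$ by $\psi_m$ and write $K=K_m$. Lemmas \ref{lem:kah} and \ref{lem:van} show that $SW_{x+e,\pm\omega}(f_m)$ is even unless $(K\mp x)/2$ is effective. Since $\Lambda$ has signature $(1,9)$, we have $x\cdot\omega\neq0$. Let $y$ be whichever of $x,-x$ satisfies $y\cdot\omega>0$. The segment from $y$ to $\omega$ consists of non-zero $f_m$-invariant classes of non-negative square, so $SW_{x+e,\pm y}(f_m)=SW_{x+e,\pm\omega}(f_m)$. Whether $y=x$ or $y=-x$, we conclude that
\begin{equation}\label{eq:key}
SW_{x+e,\pm x}(f_m)\ \text{ is even unless }\ (K\mp y)/2\ \text{ is effective.}
\end{equation}

Suppose $y=K$. Then $(K+y)/2=K$ is not effective, since $p_g=0$ and holomorphic line bundles on $Y_m$ are determined by $c_1$. So $SW_{x+e,-x}(f_m)$ is even, and $SW_{x+e,x}(f_m)$ is odd by Lemma \ref{lem:wall}.

Conversely, suppose $SW_{x+e,x}(f_m)$ is odd. By \eqref{eq:key}, $(K-y)/2$ is effective. Pairing it with $K$ gives $K\cdot y\le0$. Two null vectors in the same half of the light cone pair positively unless they are proportional, so $y=\lambda K$ with $\lambda>0$. Pairing $(K-y)/2$ with $\omega$ gives $\lambda\le1$, and the assumption on divisibility gives $\lambda\ge1$. Hence $y=K$.
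\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $m$ and $q$ range over the odd integers $\ge3$, and consider the homomorphism
\[
\Phi=(\Phi_q)_q:T(X)\to\prod_q\Z,\qquad \Phi_q=SW_{K_q+e,K_q}.
\]
Modulo $2$, $\Phi_q(t_m)$ is the sum of the invariants of $f_m$ and $f_1$. By Proposition \ref{prop:main}, it is odd for $q=m$ and even for $q>m$. Every leading square block of the matrix $(\Phi_q(t_m))$ therefore has odd determinant, so the elements $\Phi(t_m)$ are linearly independent.

The group $M(X)$ is countable, because the diffeomorphism group is separable and locally path connected. By Specker's theorem \cite{spe}, every countable subgroup of a countable product of copies of $\Z$ is free abelian. So the image of $\Phi$ is free abelian of countably infinite rank.
\end{proof}

\section{Infinite generation of the mapping class group}\label{sec:mcg}

Now take $n=10$, so that $e=0$. Let $\mathcal{S}$ be the set of characteristic classes of square zero on $X$. They are all non-zero, since the intersection form is odd. Let $\mathcal{S}_q\subset\mathcal{S}$ consist of those of divisibility $q$. For $c\in\mathcal{S}$ we abbreviate $\nu_{c,c}$ and $SW_{c,c}$ to $\nu_c$ and $SW_c$.

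\begin{lemma}\label{lem:sym}
For $c\in\mathcal{S}$, the integers $SW_c(t_m)$, $SW_{-c}(t_m)$ and $SW_{rc}(t_m)$ are equal.
\end{lemma}
\begin{proof}
Charge conjugation identifies the solutions for $c$ and $(g,\eta)$ with those for $-c$ and $(g,-\eta)$, and takes $\Pi_{c,c}$ to $\Pi_{-c,-c}$. It acts antilinearly on the index of the Dirac operator, which has complex rank $1$, and by $-1$ on $H^0\oplus H^+$, which has real rank $3$. Its effect on orientations is $(-1)^{1+3}=1$. Hence $SW_{-c}(t_m)=SW_c(t_m)$.

Next we check that $f_m^2=1$ in $M(X)$. The map $\rho^2(v)=R_{2\theta(|v|)}v$ is supported in the shell $1\le|v|\le2$. Conjugating by a path in $SO(4)$ isotopes it, within the shell, to $(v_1,v_2)\mapsto(e^{2i\theta(|v|)}v_1,v_2)$. The maps $(v_1,v_2)\mapsto(e^{2i\tau\theta(|v|)}v_1,v_2)$, $0\le\tau\le1$, extend to $\CP^1\times\CP^1$ and join this to the identity while fixing the unit ball pointwise. Thus $f_m^2=1$, and so $f_1t_mf_1^{-1}=t_m^{-1}$. Now \eqref{eq:nu} gives
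\[
-SW_{rc}(t_m)=SW_{rc}(f_1t_mf_1^{-1})=\sgn_+(f_1)\,SW_c(t_m)=-SW_c(t_m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\Pi^0=\bigcap_{c\in\mathcal{S}}\Pi_{c,c}$. This set is invariant under diffeomorphisms. It contains every $(g,0)$ and is convex in $\eta$, so it is path connected. For $c\in\mathcal{S}$ we have
\[
w_c(g,\eta)\cdot c\ge\|c^+\|\big(2\pi\|c^+\|-\|\eta\|\big),\qquad 2\|c^+\|^2=\|c\|^2.
\]
For fixed $g$, the norms of non-zero integral classes are bounded away from zero. So $(g,\eta)\in\Pi^0$ for all small $\eta$, and by Baire's theorem some $h\in\Pi^0$ is regular for every $c\in\mathcal{S}$.

Given $f\in M_+(X)$, join $h$ to $fh$ by a path in $\Pi^0$. Along this path, \eqref{eq:L2} bounds $\|F_A\|$ independently of $c\in\mathcal{S}$. Only finitely many $c$ can therefore have solutions over it, and $\nu_c(h,fh)=0$ for all the others. So we can define
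\[
\Psi=(\Psi_q)_q:M_+(X)\to\bigoplus_q\Z,\qquad \Psi_q(f)=\sum_{c\in\mathcal{S}_q}\nu_c(h,fh).
\]
As before, an isotopy of $f$ does not change any term. By \eqref{eq:nu},
\[
\nu_c(h,ff'h)=\nu_c(h,fh)+\nu_{f^{-1}c}(h,f'h).
\]
Since $f$ permutes $\mathcal{S}_q$, it follows that $\Psi$ is a homomorphism.

Let $m\ge3$ be odd. By Lemma \ref{lem:sym}, the terms of $\Psi_m(t_m)=\sum_{c\in\mathcal{S}_m}SW_c(t_m)$ are constant on the orbits of the group $\{\pm1,\pm r\}$. A characteristic class has non-zero component in the odd lattice $\Lambda$, so $rc\ne-c$. Hence every orbit has four elements, except for the pairs $\{\pm x\}$ with $x\in\Lambda$. For these pairs, Proposition \ref{prop:main} applied to $f_m$ and $f_1$ shows that $SW_x(t_m)$ is odd exactly when $x=\pm K_m$. Therefore
\[
\Psi_m(t_m)\equiv2\pmod 4.
\]
Infinitely many coordinates are thus non-zero on the image of $\Psi$. Being a subgroup of $\bigoplus_q\Z$ which is not finitely generated, the image is isomorphic to $\Z^\infty$.

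Finally, $M_+(X)$ has index $2$ because $\sgn_+(f_1)=-1$. Finite generation passes to subgroups of finite index, so $M(X)$ is not finitely generated.
\end{proof}

\end{document}
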